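\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\card}{\operatorname{Card}}

\title{Faithful Representations of Mock Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

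\begin{document}

\begin{abstract}
The universal cover of a blow-up of a Coxeter cell complex has a
symmetry group generated by involutions, called a ``mock reflection
group''.  Davis, Januszkiewicz and Scott constructed an analog of the
geometric representation for these groups.  They asked whether it is
faithful and whether the groups are linear.  We answer both questions.
Every such group is linear over $\bbZ$.  The representation can have an
infinite kernel for all values of its parameter.  However, it always
becomes faithful and discrete, in the same dimension, when the parameter
is replaced by a rapidly increasing sequence of weights.  For tilings by
associahedra no such change is needed.  In particular, the cactus group
on $n$ strands is a discrete subgroup of $GL(\binom n2,\bbR)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Suppose $\Sigma$ is the Coxeter cell complex of a Coxeter system
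$(W,S)$, and that $\Sigma_{\#}$ is obtained from it by blowing up a
$W$-invariant collection of cells.  Let $A$ be the group of all lifts of
elements of $W$ to the universal cover of $\Sigma_{\#}$.  Davis,
Januszkiewicz and Scott \cite{DJS} showed that $A$ resembles a Coxeter
group in the following three ways.
\begin{enumerate}
\item[(1)] It is generated by involutions $\alpha_v$, indexed by a finite
poset $V$, with at most one relation for each pair of generators.
\item[(2)] It acts on a CAT($0$) complex built of Coxeter cells, simply
transitively on the vertices.
\item[(3)] For each large real number $t$ it has a representation
$\rho_t$ on $\bbR^V$ that preserves a symmetric bilinear form.
\end{enumerate}
For a Coxeter group, the basic fact about the representation in (3) is
Tits' theorem that it is faithful and discrete.  In
\cite[Remark~6.2.4]{DJS} it is predicted that $\rho_t$ is always faithful,
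and even the linearity of $A$ is left open.  Tits' proof does not apply.
The $(-1)$-eigenspace of $\rho_t(\alpha_v)$ can have any dimension, and a
``root'' $\rho_t(a)\eps_v$ can have coordinates of both signs.

The purpose of this paper is to settle these questions.  We work in the
generality in which $\rho_t$ is defined.  Thus, a {\em mock reflection
group} will mean a group given by gluing data that satisfy Conditions
(P) and (C) of \cite[Section~6]{DJS}.  This covers all blow-ups, for
finite or infinite $W$.  We prove the following.
\begin{itemize}
\item Every mock reflection group embeds in a finite extension of a
finitely generated Coxeter group.  Hence, it is linear over $\bbZ$
(Theorem~\ref{thm:embed} and Corollary~\ref{cor:linear}).
\item Every mock reflection group has a faithful, discrete representation
on $\bbR^V$.  It is given by the same formulas as $\rho_t$, with $t$
replaced by a product of two weights that increase rapidly along the
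poset (Theorem~\ref{thm:weighted}).
\item For all of the associahedral tilings of \cite{DJS}, $\rho_t$ itself
is faithful and discrete when $t$ is large (Theorem~\ref{thm:assoc}).
\item There is a blow-up for which $\rho_t$ is not faithful for any $t$
(Theorem~\ref{thm:unfaithful}).  So, the weights cannot be dropped.
\end{itemize}

The example to keep in mind is the minimal blow-up for the symmetric
group $S_n$.  Here $V$ is the set of intervals in $\{1,\ldots,n-1\}$, and
$A$ is now known as the {\em cactus group} $J_n$.  The kernel of
$J_n\rightarrow S_n$ is the fundamental group of the real moduli space
$\overline{\cM}_{0,n+1}(\bbR)$.  Cactus groups are to coboundary
categories what braid groups are to braided categories \cite{HK}.
Theorem~\ref{thm:assoc} gives a faithful representation of $J_n$ of
dimension $\binom n2$.  This is the dimension in which Bigelow \cite{Bi}
and Krammer \cite{Kr} showed the braid group to be linear.  Moreover, our
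representation is a quasi-isometric embedding.

Linearity was already known when $W$ is finite.  Mostovoy \cite{Mo}
embedded the pure cactus group in a right-angled Coxeter group whose
generators are indexed by subsets of $\{1,\ldots,n\}$.  This leads to
representations whose dimension is exponential in $n$.  (See also
\cite{BCL}, and \cite{Ge}, where $J_n$ is shown to be virtually cocompact
special.)  Yu \cite{Yu} extended Mostovoy's embedding to the minimal
blow-ups for all finite Coxeter groups.  In Section~\ref{s:embed} we use
the same idea.  When $W$ is infinite there is no evident finite set with
which to label the walls, and we obtain one by reducing a companion of
$\rho_t$ modulo a prime.  As far as we know, the faithfulness question had
not been decided even for the cactus groups.  We note that some hypothesis
like (P) and (C) is needed for linearity.  The wider class of right-angled
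mock reflection groups studied by Scott \cite{Sc} contains lattices in
products of trees that are not residually finite \cite{Ra}.

The main argument is in Section~\ref{s:criterion}.  It is a variant of
the ``numbers game'' for Coxeter groups \cite[Section~4.3]{BB}.  We
evaluate a linear form on the roots and show that its values grow
geometrically along nested walls.  A mock reflection acts as a true
reflection plus an error term, and along an arbitrary geodesic the error
can swamp the main term.  However, every element of $A$ is reached by a
geodesic that crosses the larger walls as early as possible.  Along such a
geodesic the error is controlled by finitely many convex cones, one for
each generator.

In Section~\ref{s:weights} we find these cones for rapidly increasing
weights.  In Section~\ref{s:assoc} we find them for $\rho_t$ in the
associahedral case.  This is more delicate, because the error and the main
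term then have the same order in $t$.  The comparison rests on a
description of the kernel of the crossing matrix of the diagonals of a
polygon.  In the example of Section~\ref{s:example} the two terms cancel
exactly.

\section{Gluing data and their representations}\label{s:data}

\subsection{Conditions (P) and (C)}
Let $M=(m(u,v))$ be a Coxeter matrix on a finite poset $V$.  Distinct
elements $u$ and $v$ are {\em adjacent} if $m(u,v)<\infty$, and
{\em nonadjacent} if $m(u,v)=\infty$.  Let $V_v$ consist of $v$ and the
elements adjacent to it, and let $j_v$ be a permutation of $V_v$.  We call
$(V,M,\{j_v\})$ {\em gluing data} if the following conditions from
\cite[Section~6.1]{DJS} hold.
\begin{enumerate}
\item[(P)] (i) If $u<v$, then $u$ and $v$ are adjacent.\\
(ii) Entries with $3\leq m(u,v)<\infty$ occur only between minimal
elements.\\
(iii) If $u$ and $v$ are adjacent and noncomparable, then so are any
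$u'\leq u$ and $v'\leq v$.\\
(iv) When each $\infty$ in $M$ is replaced by $2$, every $V_{<v}$
generates a finite Coxeter group.
\item[(C)] (i) $j_v^2=\Id$, and $j_v$ preserves $M$ and the order on
$V_v$.\\
(ii) $j_v$ moves only elements of $V_{<v}$.\\
(iii) If $u<v$ and $u'=j_vu$, then $j_vj_u=j_{u'}j_v$ on $V_{<u}$.
\end{enumerate}
The data are {\em right-angled} if $m(u,v)=2$ for all adjacent $u$ and
$v$.

\begin{definition}
The {\em mock reflection group} $A$ of the data has generators
$\alpha_v$, $v\in V$, and relations
\begin{enumerate}
\item[(R0)] $\alpha_v^2=1$,
\item[(R1)] $\alpha_u\alpha_{j_uv}=\alpha_v\alpha_{j_vu}$ if $m(u,v)=2$,
\item[(R2)] $(\alpha_u\alpha_v)^{m(u,v)}=1$ if $3\leq m(u,v)<\infty$.
\end{enumerate}
\end{definition}

In (R1) we may assume that $v\not<u$, and the relation then reads
$\alpha_v\alpha_u\alpha_v=\alpha_{j_vu}$.  We write $\ell(a)$ for word
length, and $av$ for $a\alpha_v$.

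\begin{example}\label{ex:blow-up}
Suppose $\Sigma_{\#}$ is the blow-up determined by an admissible
collection $\cR$ of spherical subsets of $S$.  Let $V$ consist of $\cR$
and the singletons of $S$, ordered by inclusion.  Let $M$ be the matrix
$M_{\#}$ of \cite[Section~4.6]{DJS}, and let $j_T$ act on the subsets of
$T$ as conjugation by the longest element of $W_T$.  These are gluing
data, and $A$ is the group of lifts described in the Introduction
\cite[Lemma~6.1.3 and Theorem~4.7.2]{DJS}.
\end{example}

\subsection{The representations $\rho$ and $\tau$}
A {\em weight} is a function $\lambda:V\rightarrow(1,\infty)$ such that
$\lambda_{j_vu}=\lambda_u$ whenever $u<v$.  Let $E=\bbR^V$, with standard
basis $\{\eps_v\}$, and define a symmetric bilinear form by
\[B(\eps_u,\eps_v)=\left\{\begin{array}{ll}
-\cos(\pi/m(u,v))&\mbox{if $m(u,v)<\infty$}\\
-\lambda_u\lambda_v&\mbox{if $m(u,v)=\infty$.}\end{array}\right.\]
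Put $E_v=\Span\{\eps_u-\eps_{j_vu}\mid u<v\}$.  The weight is
{\em regular} if $B$ is nondegenerate on each $E_v$.  In this case, let
$P_v$ be the $B$-orthogonal projection onto $E_v$, let $\sigma_v$ be the
reflection $x\mapsto x-2B(x,\eps_v)\eps_v$, and put
\[\tau_v=\Id-2P_v,\qquad \rho_v=\sigma_v\tau_v.\]
Since $\eps_v$ is orthogonal to $E_v$, the map $\rho_v$ is the
$B$-orthogonal involution with $(-1)$-eigenspace $\bbR\eps_v\oplus E_v$.

The constant weight $\sqrt t$ is regular for all large $t$, and it gives
the representation $\rho_t$ of \cite[Section~6.2]{DJS}.  The argument given
there applies to any regular weight.  We include it since we also need
$\tau$.

\begin{lemma}\label{lem:reps}
Suppose $\lambda$ is regular.
\begin{enumerate}
\item[(1)] If $u\in V_v$, then $\tau_v\eps_u=\eps_{j_vu}$.  If $m(u,v)=2$,
then also $\rho_v\eps_u=\eps_{j_vu}$.
\item[(2)] The assignments $\alpha_v\mapsto\rho_v$ and
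$\alpha_v\mapsto\tau_v$ define homomorphisms $\rho,\tau:A\rightarrow O(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The permutation $j_v$ preserves $B$ on $\bbR^{V_v}$.  So,
$\eps_u+\eps_{j_vu}$ is orthogonal to $E_v$, while $\eps_u-\eps_{j_vu}$
lies in $E_v$.  This gives (1).

Suppose $m(u,v)=2$ and $v\not<u$, and put $u'=j_vu$.  Then
$\tau_vE_u=E_{u'}$, by (C)(iii) if $u<v$ and by (P)(iii) otherwise.  Since
$j_{u'}$ fixes $v$, the vector $\eps_v$ is orthogonal to $E_{u'}$.  Hence,
$\rho_vE_u=E_{u'}$ as well.  Comparing $(-1)$-eigenspaces, we get
$\tau_v\tau_u\tau_v=\tau_{u'}$ and $\rho_v\rho_u\rho_v=\rho_{u'}$.  This is
(R1).  In (R2) both elements are minimal, so $\tau_u=\tau_v=\Id$ and
$\rho_u\rho_v=\sigma_u\sigma_v$ is a rotation of order $m(u,v)$.
\end{proof}

\section{An embedding into a Coxeter group}\label{s:embed}

\subsection{Reduction modulo a maximal ideal}
Fix a regular weight.  Consider the subring of $\bbR$ generated by the
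entries of $B$, the entries of the $\tau_v$, and the inverses of the
differences of distinct entries of $B$.  It is finitely generated, so its
quotient $\bbF$ by a maximal ideal is a finite field.  Distinct entries of
$B$ remain distinct in $\bbF$.  In this subsection, $B$ and $\tau$ denote
their reductions to $\bbF$.

Let $G=\tau(A)\subset GL(\bbF^V)$, and let $\Phi$ be the union of the
$G$-orbits of the $\eps_v$.  For distinct $\beta,\beta'\in\Phi$, put
$m(\beta,\beta')=k$ if $B(\beta,\beta')=-\cos(\pi/k)$ for a finite
off-diagonal entry $k$ of $M$.  Otherwise, put $m(\beta,\beta')=\infty$.
This Coxeter matrix is $G$-invariant, and $m(\eps_u,\eps_v)=m(u,v)$.  Let
$W_\Phi$ be the corresponding Coxeter group, with generators $s_\beta$.

A {\em move} on a word in $V$ is one of the following operations:
deleting a subword $vv$; replacing one side of a relation (R1) by the
other; or replacing an alternating subword $uvu\cdots$ of length $m(u,v)$
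by $vuv\cdots$, where $3\leq m(u,v)<\infty$.  For a Coxeter group, Tits
proved that any word can be reduced by moves, and that two reduced words
for the same element are related by moves \cite[Theorem~3.4.2]{D}.

\begin{theorem}\label{thm:embed}
The assignment $\alpha_v\mapsto s_{\eps_v}\tau_v$ defines an injective
homomorphism $A\rightarrow W_\Phi\rtimes G$.  Moreover, any word in $V$ can
be reduced by moves, and two reduced words for the same element of $A$ are
related by moves.
\end{theorem}

\begin{proof}
Relation (R0) is preserved since $\tau_v$ fixes $\eps_v$.  Relation (R2) is
preserved since $\tau_u=\tau_v=\Id$ there.  The two sides of (R1) are sent
to $s_{\eps_u}s_{\eps_v}\tau_u\tau_{j_uv}$ and
$s_{\eps_v}s_{\eps_u}\tau_v\tau_{j_vu}$, which are equal.

Let $\omega(a)\in W_\Phi$ be the first coordinate of the image of $a$.  If
$a$ is represented by $v_1\cdots v_k$, then $\omega(a)$ is represented by
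the word $\beta_1\cdots\beta_k$, where
\[\beta_i=g_{i-1}\eps_{v_i},\qquad g_i=\tau_{v_1}\cdots\tau_{v_i}.\]
This word determines $v_1\cdots v_k$.  We claim that each move on it is
induced by a move on $v_1\cdots v_k$.  We have
$(\beta_i,\beta_{i+1})=g_i(\eps_{v_i},\eps_{v_{i+1}})$, so
$m(\beta_i,\beta_{i+1})=m(v_i,v_{i+1})$.  If $\beta_i=\beta_{i+1}$, then
$v_i=v_{i+1}$, and we delete both.  If $m(\beta_i,\beta_{i+1})=2$, write
$v_i=u$ and $v_{i+1}=j_uv$.  Then
$(\beta_i,\beta_{i+1})=g_{i-1}(\eps_u,\eps_v)$, and applying (R1)
interchanges these two letters.  Finally, suppose a subword alternates
between two letters with $3\leq m<\infty$.  The corresponding $v_i$ are
minimal, so $g_i$ is constant along the subword.  Hence, the $v_i$
alternate too, and we apply the move of the third type.  In each case the
other $\beta_i$ are unchanged, since $\tau$ is a homomorphism.  This proves
the claim.

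By Tits' theorem, any word for $a$ can therefore be changed by moves into
a word whose image is reduced.  So, $a$ and $\omega(a)$ have the same
length, and all of the assertions follow.
\end{proof}

\begin{corollary}\label{cor:linear}
Every mock reflection group embeds in $GL(N,\bbZ)$ for some $N$, and has a
subgroup of finite index that embeds in a right-angled Coxeter group.  The
same is true of the fundamental group of every blow-up $\Sigma_{\#}$.
\end{corollary}

\begin{proof}
The geometric representation of $W_\Phi$ is faithful and is defined over
the ring of integers of a number field.  Restrict scalars to $\bbZ$ and
induce up to $W_\Phi\rtimes G$.  For the second assertion, use the theorem
of Haglund and Wise \cite{HW} that every finitely generated Coxeter group
virtually embeds in a right-angled one.  Finally, $\pi_1(\Sigma_{\#})$ is a
subgroup of $A$.
\end{proof}

\subsection{The cube complex}\label{ss:cube}
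Suppose the data are right-angled.  Then so is $W_\Phi$, and the proof
above shows that $\omega$ embeds the Cayley graph of $A$ as a convex
subgraph of the Cayley graph of $W_\Phi$.  Thus, we recover from
\cite{DJS} the fact that it is the $1$-skeleton of a CAT($0$) cube complex
$X$.  The edges labeled $u$ and $v$ at a vertex $a$ span a square if and
only if $u$ and $v$ are adjacent.  In this square, the edge labeled $u$ at
$a$ is opposite to the edge labeled $j_vu$ at $av$.

\section{A criterion for faithfulness}\label{s:criterion}

\subsection{Condition (K)}
Fix a regular weight.  For $z\in\bbR^V$, let $|z|$ denote the sup norm, and
let $\one=(1,\ldots,1)$.  We associate to each $v\in V$ two linear maps
$J_v$ and $T_v$ of $\bbR^V$.  The map $J_v$ changes the sign of $z_v$,
permutes the coordinates in $V_{<v}$ by $j_v$, and fixes the others.  If
$w$ is nonadjacent to $v$, write $P_v\eps_w=\sum_{u<v}p_{vwu}\eps_u$ and put
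\begin{equation}\label{eq:T}
(T_vz)_w=z_v-\frac{1}{\lambda_v^2\lambda_w}\sum_{u<v}p_{vwu}\lambda_uz_u.
\end{equation}
For $w\in V_v$, put $(T_vz)_w=0$.  The sum in (\ref{eq:T}) is the error
term mentioned in the Introduction.

Let $C\geq1$ and $0<\delta\leq1/2$.  Consider the following condition.
\begin{enumerate}
\item[(K)] For each $v\in V$ there is a convex cone $\cC_v\subset\bbR^V$,
membership in which depends only on the coordinates in $V_{\leq v}$, with
these properties.\\
(i) If $v<x$, then $J_x\cC_v=\cC_{j_xv}$.\\
(ii) If $z\in\cC_v$, then $z_v\geq0$ and $|T_vz|\leq Cz_v$.\\
(iii) If $z\in\cC_v$, $w$ is nonadjacent to $v$, and
$|\xi|\leq\delta z_v$, then $T_vz+\xi\in\cC_w$.\\
(iv) If $|\xi|\leq\delta$, then $\one+\xi\in\cC_v$.
\end{enumerate}
Put $N=\card(V)$ and $\Lambda=\min\lambda_v^2$.  Define an open subset of
the dual space by
\[U=\{f\in E^*\mid |f(\eps_u)/\lambda_u-1|<\delta\mbox{ for all }u\in V\}.\]

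\begin{theorem}\label{thm:criterion}
Suppose (K) holds and $\Lambda\geq20CN^2/\delta^2$.
\begin{enumerate}
\item[(1)] If $f\in U$ and $a\neq1$, then $f\circ\rho(a)\notin U$.  Hence,
$\rho$ is faithful and has discrete image.
\item[(2)] If the data are right-angled, then $\log\|\rho(a)\|$ grows
linearly with $\ell(a)$, so that $\rho$ is a quasi-isometric embedding.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section.

\subsection{Walls and roots}
If the data are right-angled, put $V_0=\emptyset$.  Otherwise, let $V_0$ be
the set of minimal elements of $V$.  Put $V'=V-V_0$.  The $j_v$ respect
this partition, and $m(u,v)=2$ whenever $u$ is adjacent to an element $v$
of $V'$.

Replacing all finite off-diagonal entries of $M$ by $2$, we get
right-angled data.  Let $\check A$ be their group and $X$ its cube complex.
Killing the generators in $V_0$ retracts both $A$ and $\check A$ onto the
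mock reflection group $A'$ of $V'$.  So, we can regard $A'$ as a subgroup
of both.  Moves do not introduce letters of $V_0$ into a word in $V'$.
Hence, by Theorem~\ref{thm:embed}, $A'$ is the vertex set of a convex
subcomplex $X'$ of $X$, all of whose edges have labels in $V'$.

We call the hyperplanes of $X$ {\em walls}, and use their standard
properties freely (see \cite{Sa}).  Write $H'\prec H$ if $H'$ separates the
vertex $1$ from $H$.  A label $v$ is a {\em descent} at a vertex $a$ if the
wall dual to the corresponding edge separates $1$ from $a$.  Otherwise, it
is an {\em ascent}.  Consider the walls that separate $1$ from $a$.  Those
that are maximal for $\prec$ are exactly the walls of the descents at $a$.
Any two that are not related by $\prec$ cross, so an antichain has at most
$N$ elements.

Suppose the carrier of a wall $H$ meets $X'$.  Then $H$ is the wall of an
ascent $v$ at some vertex $a\in A'$.  Put
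\[\beta_H=\rho(a)\eps_v,\qquad\lambda_H=\lambda_v.\]
The possible vertices $a$ form a convex set.  So, by
Lemma~\ref{lem:reps}(1) and \ref{ss:cube}, neither $\beta_H$ nor
$\lambda_H$ depends on the choice of $a$.

\begin{definition}
An ascent $v$ at $a$ is {\em clean} if no $u<v$ is a descent at $a$.  A
geodesic edge path starting at $1$ is {\em clean} if each of its steps is.
\end{definition}

\begin{lemma}\label{lem:clean}
Every $b\in A'$ is the endpoint of a clean geodesic.
\end{lemma}

\begin{proof}
Suppose $b\neq1$, and let $v$ be minimal among the descents at $b$.  If
some $u<v$ were a descent at $bv$, then $j_vu<v$ would be a descent at $b$.
So, $v$ is a clean ascent at $bv$.  Now use induction on $\ell(b)$.
\end{proof}

\subsection{Growth along nested walls}
Fix $f\in E^*$.  For $a\in A'$ define $z(a)\in\bbR^V$, and for a wall $H$
as above define two numbers, by
\[z_u(a)=\frac{f(\rho(a)\eps_u)}{\lambda_u},\qquad
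z(H)=\frac{f(\beta_H)}{\lambda_H},\qquad p(H)=\lambda_H^2z(H).\]
If $w$ is nonadjacent to $v$, then
$\rho_v\eps_w=\eps_w+2\lambda_v\lambda_w\eps_v-2P_v\eps_w$.  Together with
Lemma~\ref{lem:reps}(1), this gives
\begin{equation}\label{eq:step}
z(av)=J_vz(a)+2\lambda_v^2T_vz(a)\qquad\mbox{for $a\in A'$, $v\in V'$}.
\end{equation}

Assume that $|z(1)|\leq2$.  Let $I$ be a set of labels $v$ for which
$z(1)\in\cC_v$ and $z_v(1)\geq1/2$.  Call a wall $H$ {\em good} if its
carrier meets $X'$, and if every edge at $1$ whose wall is $\preceq H$ has
its label in $I$.  If $H$ is good and $H'\prec H$, then $H'$ is good.

\begin{proposition}\label{prop:growth}
Suppose $v$ is a clean ascent at $b\in A'$ and that its wall $H$ is good.
Then $z(b)\in\cC_v$.  Moreover, $z(H)\geq1/2$, and $z(H)\geq\delta p(H')$
for all $H'\prec H$.
\end{proposition}

\begin{proof}
We use induction on $k=\ell(b)$.  If $k=0$, then $v\in I$ and there is
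nothing to prove.

\smallskip\noindent{\em Case 1: some descent $x$ at $b$ is adjacent to
$v$.}  Since $v$ is clean, either $v<x$ or the two are noncomparable.  In
either case, every element of $V_{\leq v}$ is adjacent to $x$, and $j_x$
maps $V_{\leq v}$ onto $V_{\leq j_xv}$.  The edges with these labels at $b$
and at $bx$, respectively, are dual to the same walls.  So, $j_xv$ is a
clean ascent at $bx$, with wall $H$.  By induction, the two inequalities
hold, and $z(bx)\in\cC_{j_xv}$.  The map $J_x$ takes $\cC_{j_xv}$ to
$\cC_v$.  This is (K)(i) if $v<x$, and otherwise it holds because
$V_{\leq x}$ and $V_{\leq v}$ are disjoint.  Since $T_xz(bx)$ vanishes on
$V_{\leq v}$, formula (\ref{eq:step}) gives $z(b)\in\cC_v$.

\smallskip\noindent{\em Case 2: every descent at $b$ is nonadjacent to
$v$.}  Choose a clean geodesic $1=a_0,a_1,\ldots,a_k=b$, with labels $v_i$
and walls $H_i$.  The walls of the descents at $b$ do not cross $H$.
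Hence, the $H_i$ are exactly the walls $\prec H$, and the inductive
hypothesis applies to each step.  Put
\[y_i=2\lambda_{v_i}^2T_{v_i}z(a_{i-1}).\]
Since $z(a_{i-1})\in\cC_{v_i}$, we have $|y_i|\leq2Cp(H_i)$.  By
(\ref{eq:step}),
\[z(b)=J_{v_k}\cdots J_{v_1}z(1)+\sum_{i=1}^kJ_{v_k}\cdots J_{v_{i+1}}y_i.\]
Let $D$ be the set of indices $i$ for which $H_i$ is the wall of a descent
at $b$, and let $P=\max_{i\in D}p(H_i)$.  Then $P\geq\Lambda/2$.

Suppose $i\in D$.  Carriers are convex, so the path from $a_i$ to $b$ lies
in the carrier of $H_i$.  Thus, $H_i$ is the wall of a descent at each of
its vertices, and this descent is adjacent to the label of the next step.
Because the path is clean, the descent is never less than that label.  It
follows that the descent is always $v_i$, and that each $v_l$ with $l>i$ is
either less than $v_i$ or adjacent to and noncomparable with it.  So,
$V_{\leq v_l}\subset V_{v_i}$.  Since $y_i$ vanishes on $V_{v_i}$, it is
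fixed by $J_{v_l}$.  The maps $J_x$ preserve the sup norm, and therefore
\[z(b)=\sum_{i\in D}y_i+\xi,\qquad
|\xi|\leq2+2C\sum_{i\notin D}p(H_i).\]

Next we estimate $\xi$.  If $H_i\prec H_l$, then
$p(H_l)\geq\Lambda z(H_l)\geq\delta\Lambda\,p(H_i)$.  Say that $H_i$ has
depth $r$ if the longest increasing chain that starts at $H_i$ in
$\{H_1,\ldots,H_k\}$ has $r+1$ elements.  The walls of depth $r$ form an
antichain, and each of them satisfies $p(H_i)\leq(\delta\Lambda)^{-r}P$.
Hence,
\[|\xi|\leq\frac{4P}{\Lambda}+\frac{2CNP}{\delta\Lambda-1}\leq\delta P.\]

For $i\in D$ the label $v_i$ is a descent at $b$, so it is nonadjacent to
$v$.  By (K)(iii), $\cC_v$ contains the closed ball of radius
$2\delta p(H_i)$ about $y_i$.  So, it contains the ball of radius
$2\delta P$ about $\sum_{i\in D}y_i$, and hence the ball of radius
$\delta P$ about $z(b)$.  Since $z_v\geq0$ on $\cC_v$, we conclude that
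$z(H)=z_v(b)\geq\delta P$.  Finally, $\delta P\geq1/2$, and $P\geq p(H_i)$
for all $i$.
\end{proof}

\begin{corollary}\label{cor:growth}
If $H$ is good, then $z(H)\geq1/2$, and $z(H)\geq\delta\Lambda\,z(H')$ for
all $H'\prec H$.
\end{corollary}

\begin{proof}
Let $b$ be the vertex of the carrier of $H$ that is nearest to $1$.  It
lies in $X'$, and no descent at $b$ is adjacent to the label of $H$.  So,
this label is a clean ascent.
\end{proof}

If $f\in U$, then by (K)(iv) we can take $I=V$.  Thus, {\em each $f\in U$
is positive on every $\beta_H$}.

\subsection{The outer walls}
Call a wall {\em outer} if it is dual to an edge with label $s\in V_0$ at a
vertex $a\in A'$.  Outer walls do not cross $X'$.  They are permuted by
$A'$, and $\beta_{aK}=\rho(a)\beta_K$.  By (R1), the element
$r_K=a\alpha_sa^{-1}$ of $A$ depends only on the wall $K$.  Its image under
$\rho$ is the reflection in $\beta_K$.

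\begin{lemma}\label{lem:outer}
Let $K$ and $L$ be distinct outer walls.  Then either
$B(\beta_K,\beta_L)\leq-1$, or there is an integer $m\geq2$ such that
$B(\beta_K,\beta_L)=-\cos(\pi/m)$ and $(r_Kr_L)^m=1$.
\end{lemma}

\begin{proof}
Let $Y_K$ and $Y_L$ be the intersections of their carriers with $X'$.  If
$K$ and $L$ cross, then $Y_K$ and $Y_L$ have a common vertex, by the Helly
property.  The labels $s$ and $s'$ of the two walls at this vertex are
adjacent, and the second alternative holds with $m=m(s,s')$.

Suppose they do not cross.  After translating by an element of $A'$, we may
assume that $1$ is a vertex of $Y_K$ at minimal distance from $Y_L$.  Let
$s$ be the label of $K$ at $1$, and take $f=-B(\eps_s,\cdot\,)/\lambda_s$.
Then $z_u(1)=1$ if $u$ is nonadjacent to $s$, and
$|z_u(1)|\leq1/\Lambda$ otherwise.  That is, $z(1)$ is within $\delta$ of
$T_s\one$.  By (K)(iii) and (iv), we can let $I$ be the set of labels
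nonadjacent to $s$.

We check that $L$ is good.  Consider an edge at $1$, with label $v$ and
wall $H\preceq L$.  If $H=L$, then $v\in I$, since $K$ and $L$ are distinct
and do not cross.  If $H\prec L$, then $H$ crosses $X'$, so $v\in V'$, and
the vertex $\alpha_v$ is nearer to $Y_L$ than $1$ is.  Hence,
$\alpha_v\notin Y_K$, which means that $v\in I$.  Now
Corollary~\ref{cor:growth} gives
\[B(\beta_K,\beta_L)=-\lambda_s\lambda_Lz(L)\leq-\Lambda/2\leq-1.\qedhere\]
\end{proof}

Let $\widehat W$ be the Coxeter group with one generator for each outer
wall, in which the entry of the Coxeter matrix is $\infty$ in the first
case of the lemma and $m$ in the second.  There is a homomorphism
$w\mapsto\bar w$ from $\widehat W$ to $A$ that takes the generators to the
$r_K$.  Its image is the normal closure of $\{\alpha_s\mid s\in V_0\}$.
So, every element of $A$ has the form $\bar wa'$ with $a'\in A'$.

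We use the following standard fact \cite[Proposition~4.2.5]{BB}.  Let
$\widehat W$ act by reflections on the vector space with basis $\{e_K\}$
and bilinear form $(e_K,e_L)=B(\beta_K,\beta_L)$.  If $w\neq1$, then some
$we_K$ is a nonzero vector with nonpositive coordinates.  (Any given $w$
involves only finitely many generators.)  Applying the equivariant linear
map $e_K\mapsto\beta_K$, we see that $f(\rho(\bar w)\beta_K)<0$ for every
$f\in U$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $f\in U$ and $a=\bar wa'\neq1$.  Suppose $w\neq1$, and choose $K$ as
above.  Then $f\circ\rho(a)$ is negative on the root of the outer wall
$(a')^{-1}K$, so it does not lie in $U$.  If $w=1$, then $a\in A'$ has a
descent $v$, with wall $H$, and $f(\rho(a)\eps_v)=-f(\beta_H)<0$.  Again,
$f\circ\rho(a)\notin U$.  This proves (1).

In the right-angled case $A=A'$.  Since antichains have at most $N$
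elements, the walls separating $1$ from $a$ contain a chain with at least
$\ell(a)/N$ elements.  We may assume that it ends with the wall of a
descent $v$.  By Corollary~\ref{cor:growth},
$|f(\rho(a)\eps_v)|\geq\frac12(\delta\Lambda)^{\ell(a)/N-1}$.  This proves
(2).
\end{proof}

\section{Rapidly increasing weights}\label{s:weights}

\subsection{A faithful representation}
The {\em height} of $v\in V$ is the largest $h$ for which there is a chain
$v_0<\cdots<v_h=v$.  It is preserved by the gluing involutions.  So, any
sequence $\mu_0,\mu_1,\ldots$ of numbers greater than $1$ defines a weight,
by putting $\lambda_v=\mu_h$ when $v$ has height $h$.

\begin{theorem}\label{thm:weighted}
Let $A$ be any mock reflection group.  Suppose $\mu_0$ is sufficiently
large, and that each $\mu_h$ is sufficiently large in terms of
$\mu_0,\ldots,\mu_{h-1}$.  Then the weight is regular, and
$\rho:A\rightarrow GL(\bbR^V)$ is faithful with discrete image.  In the
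right-angled case it is a quasi-isometric embedding.
\end{theorem}

\begin{proof}
If $v$ has height $h$, then the determinant of $B$ on $E_v$ is a polynomial
in $\mu_0,\ldots,\mu_{h-1}$.  By (P)(iv), it does not vanish at the origin.
We choose the $\mu_h$ in order.  At each stage we avoid the finitely many
values for which one of these polynomials would vanish identically in the
remaining variables.  The resulting weight is regular.

If $w$ is nonadjacent to $v$ and $u<v$, then
$|B(\eps_w,\eps_u)|\leq\lambda_w\lambda_u$.  Hence,
$\sum_{u<v}|p_{vwu}|\lambda_u/\lambda_w$ has a bound that depends only on
$\mu_0,\ldots,\mu_{h-1}$.  Choose $\mu_h^2$ greater than $20$ times this
bound, and put
\[\cC_v=\{z\mid |z_u|\leq2z_v\mbox{ for all }u\leq v\}.\]
If $z\in\cC_v$ and $w$ is nonadjacent to $v$, then (\ref{eq:T}) gives
$|(T_vz)_w-z_v|\leq z_v/10$.  So, if $|\xi|\leq z_v/10$, then $T_vz+\xi$
has sup norm at most $1.2\,z_v$, while its $w$-coordinate is at least
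$0.8\,z_v$.  Thus, (K) holds with $C=2$ and $\delta=1/10$.
Theorem~\ref{thm:criterion} applies as soon as $\mu_0^2\geq4000N^2$.
\end{proof}

\section{Associahedral tilings}\label{s:assoc}

\subsection{Chords}
We represent an interval $[k,l]$ of integers by the {\em chord}
$(k-1,l+1)$, and we order chords by inclusion of intervals.  Chords $(p,q)$
and $(p',q')$ {\em cross} if $p<p'<q<q'$ or $p'<p<q'<q$.  A chord $v=(p,q)$
is a side of the polygon $Q_v$ with vertices $p,p+1,\ldots,q$.  The chords
less than $v$ are the diagonals of $Q_v$.  The {\em flip} of $Q_v$ is the
reflection $r\mapsto p+q-r$.

\begin{definition}
Gluing data are {\em associahedral} if
\begin{enumerate}
\item[(i)] $V$ is a set of chords that contains the diagonals of $Q_v$ for
each $v\in V$,
\item[(ii)] for $u\neq v$, we have $m(u,v)=\infty$ if $u$ and $v$ cross,
and $m(u,v)=2$ otherwise, and
\item[(iii)] each $j_v$ acts on the diagonals of $Q_v$ either trivially or
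by the flip.
\end{enumerate}
\end{definition}

This includes the groups of all the tilings in \cite[Section~8.5]{DJS}, and
the minimal blow-up of any Coxeter system whose diagram is a path.  For the
cactus group $J_n$, the set $V$ consists of all $\binom n2$ subintervals of
$[1,n-1]$, and each $j_v$ is the flip.

\begin{theorem}\label{thm:assoc}
Suppose the gluing data are associahedral.  Then for all sufficiently large
$t$, the representation $\rho_t$ is faithful, has discrete image, and is a
quasi-isometric embedding.
\end{theorem}

\begin{corollary}
The cactus group $J_n$, and hence
$\pi_1(\overline{\cM}_{0,n+1}(\bbR))$, is isomorphic to a discrete subgroup
of $GL(\binom n2,\bbR)$.
\end{corollary}

\begin{remark}
Here the entries of $\rho_t(a)$ are rational functions of $t$ with rational
coefficients.  So, $\rho_t$ is also faithful for every transcendental $t$.
\end{remark}

\subsection{The kernel of the crossing matrix}\label{ss:kernel}
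Let $Q$ be a polygon with vertices $0,\ldots,d-1$.  Consider the space of
real functions $x=(x_{pq})$ on its diagonals, with the standard inner
product.  The {\em crossing matrix} $N_Q$ is defined by letting
$(N_Qx)_{pq}$ be the sum of the values of $x$ on the diagonals that cross
$(p,q)$.  It is symmetric and commutes with the flip.  Let $Z$ be the space
of vectors in its kernel that change sign under the flip.

When $d=2h$, let $Z'$ be the space of sequences
$c=(c_2,c_4,\ldots,c_{d-2})$ such that $c_k=c_{d-k}$ and $\sum c_k=0$.  Put
$c_k=0$ for all other $k$.

\begin{lemma}\label{lem:kernel}
If $d$ is odd, then $Z=0$.  If $d$ is even, then $Z$ consists of the
vectors $x^c$, $c\in Z'$, given by $x^c_{p,p+k}=(-1)^pc_k$.
\end{lemma}

\begin{proof}
Read the vertices modulo $d$.  Put $F=N_Qx$, and extend $F$ by $0$ on the
sides of $Q$.  For any diagonal $(p,q)$, we claim that
\begin{equation}\label{eq:difference}
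F_{p,q}+F_{p+1,q+1}-F_{p+1,q}-F_{p,q+1}=x_{p,q}+x_{p+1,q+1}.
\end{equation}
Let $R$ be the set of vertices strictly between $p+1$ and $q$, and $R'$ the
set strictly between $q+1$ and $p$.  Writing $x(\,\cdot\,,\cdot\,)$ for the
sum of $x$ over the diagonals joining two sets, the left side is
\begin{multline*}
x(R\cup\{p+1\},R'\cup\{q+1\})+x(R\cup\{q\},R'\cup\{p\})\\
-x(R,R'\cup\{q+1,p\})-x(R\cup\{p+1,q\},R').
\end{multline*}
All terms cancel except the two on the right side of
(\ref{eq:difference}).

Thus, if $F=0$, rotation by one step changes the sign of $x$.  For odd $d$
this forces $x=0$.  For even $d$ it gives $x_{p,p+k}=(-1)^pc_k$, where
$c_k=(-1)^kc_{d-k}$.  The flip multiplies $c_k$ by $(-1)^{k+1}$.  So, it
changes the sign of $x$ if and only if $c_k=0$ for odd $k$.  Finally,
$F_{p-1,p+1}=(-1)^p\sum c_k$, so $c\in Z'$.

Conversely, suppose $x=x^c$ with $c\in Z'$.  Then $F_{p,p+2}=0$ for all
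$p$, and the right side of (\ref{eq:difference}) vanishes.  So,
$F_{p,q}=0$ by induction on $q-p$.
\end{proof}

In particular, $Z\neq0$ when $d$ is even and at least $8$.  Let $\Pi$ be
the orthogonal projection onto $Z$.  If $\Pi y=x^c$, put
\[\|y\|_Q=\sum_k|c_k|,\qquad e_y(r)=\sum_{k>r}c_k\quad(r\in\bbZ).\]
For odd $d$, both are defined to be zero.  The seminorm $\|\cdot\|_Q$ is
invariant under the flip, and it vanishes on $\one$.  For
$1\leq r\leq d-2$, let $n_r$ be the indicator function of the diagonals
$(p,q)$ with $0\leq p<r<q\leq d-1$.

\begin{lemma}\label{lem:e}
We have $\langle\Pi y,n_r\rangle=e_y(r)$ and
$|e_y(r)|\leq\frac14\|y\|_Q$.  Moreover, for any interval $L$ of integers,
\[\Big|\sum_{r\in L}(-1)^re_y(r)\Big|\leq\tfrac12\|y\|_Q.\]
\end{lemma}

\begin{proof}
We may assume that $d$ is even.  The diagonals $(p,q)$ with $0<p<r<q$ are
those that cross $(0,r)$, so $x^c$ sums to zero on them.  Those with $p=0$
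contribute $\sum_{k>r}c_k$.  This is the first assertion.

The function $e=e_y$ has finite support, and its total variation is
$\|y\|_Q$.  It satisfies $e(d-1-r)=-e(r)$.  So, its total variation is at
least $4|e(r)|$.  Finally, if $L=[r_0,r_1]$, then twice the alternating sum
equals
\[(-1)^{r_0}e(r_0)+\sum_{r=r_0}^{r_1-1}(-1)^r\big(e(r)-e(r+1)\big)
+(-1)^{r_1}e(r_1),\]
which is bounded in absolute value by the total variation.
\end{proof}

\begin{lemma}\label{lem:contraction}
Let $e$ be a function on $\bbZ$ whose alternating sum over each interval has
absolute value at most $1/2$.  Fix $r$ with $1\leq r\leq d-2$.  Put
$y_{pq}=1+e(p)$ if $p<r<q$, and $y_{pq}=0$ otherwise.  Then $\|y\|_Q<3/4$.
\end{lemma}

\begin{proof}
We may assume that $d=2h$.  For $k=2,4,\ldots,d-2$, put
$Y_k=\sum_{p=0}^{d-1-k}(-1)^py_{p,p+k}$.  For $c,c'\in Z'$ we have
\[\langle x^c,y\rangle=\sum c_kY_k,\qquad
\langle x^c,x^{c'}\rangle=\sum(d-k)c_kc'_k=h\sum c_kc'_k.\]
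Hence, $\Pi y=x^c$ with $c=\pi(Y)/h$, where $\pi$ is the orthogonal
projection of $\bbR^{h-1}$ onto $Z'$.  The map $\pi$ first averages the
entries with indices $k$ and $d-k$, and then subtracts the mean.

Write $Y=Y'+Y''$ according to the decomposition $y=n_r+(y-n_r)$.  By
Lemma~\ref{lem:e}, $\pi(Y')=\pi(\chi)$, where $\chi$ is the indicator
function of $\{k>r\}$.  After averaging, the entries of $\chi$ lie in
$\{\frac12,1\}$ if $r<h$, and in $\{0,\frac12\}$ if $r\geq h$.  Each $Y''_k$
is an alternating sum of $e$ over an interval, so it lies in
$[-\frac12,\frac12]$.  Thus, the averaged entries of $\chi+Y''$ lie in an
interval of length $3/2$.  Their mean absolute deviation from their mean is
therefore at most $3/4$.  So, $\|y\|_Q\leq\frac34(h-1)/h$.
\end{proof}

\subsection{The cones}
For $z\in\bbR^V$, let $\|z\|_v$ denote the seminorm of the restriction of
$z$ to the diagonals of $Q_v$.  Put
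\[\cC_v=\{z\mid\|z\|_v\leq z_v,\mbox{ and }|z_u|\leq2z_v
\mbox{ for all }u\leq v\}.\]
These cones do not depend on $t$.  They satisfy (K)(i), and each of them
contains $\one$ in its interior.

\begin{proof}[Proof of Theorem~\ref{thm:assoc}]
We first find the limit $T_v^\infty$ of $T_v$ as $t\rightarrow\infty$.  Let
$Q=Q_v$, and suppose $w$ crosses $v$.  One endpoint $r$ of $w$ is a vertex
of $Q$, and the diagonals of $Q$ that cross $w$ are those in the support of
$n_r$.  Suppose $j_v$ is the flip.  On the diagonals of $Q$ the form $B$
has matrix $\Id-tN_Q$.  Hence,
\[P_v\eps_w=-t(\Id-tN_Q)^{-1}n_r^-,\]
where $n_r^-$ is the part of $n_r$ that changes sign under the flip.  The
matrix $(\Id-tN_Q)^{-1}$ converges to the orthogonal projection onto the
kernel of $N_Q$.  So, by (\ref{eq:T}) and Lemma~\ref{lem:e},
\[(T_v^\infty z)_w=z_v+\langle\Pi n_r,z\rangle=z_v+e(r),\]
where $e=e_z$.  If $j_v$ is trivial, the same formula holds with $e=0$.

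Now let $z\in\cC_v$ with $z_v=1$, and put $y=T_v^\infty z$.  We claim that
$y$ lies in the interior of $\cC_w$.  By Lemma~\ref{lem:e}, $|e|\leq1/4$,
and the alternating sums of $e$ have absolute value at most $1/2$.  So,
$y_w\geq3/4$ and $|y|\leq5/4<2y_w$.  By symmetry, we may assume that $v$
lies to the left of $w$.  Let $r'$ be the right endpoint of $v$.  A
diagonal $(p,q)$ of $Q_w$ crosses $v$ if and only if $p<r'<q$, and then $p$
is its endpoint in $Q_v$.  Thus, on the diagonals of $Q_w$, the vector $y$
has the form considered in Lemma~\ref{lem:contraction}.  Hence,
$\|y\|_w<3/4\leq y_w$, which proves the claim.

The map $T_v$ involves only the coordinates in $V_{\leq v}$.  In these
coordinates, $\{z\in\cC_v\mid z_v=1\}$ is a compact base of $\cC_v$.  It
follows that there is a $\delta>0$ such that (K) holds, with $C=2$, for all
sufficiently large $t$.  Since $\Lambda=t$, Theorem~\ref{thm:criterion}
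applies when $t$ is large.
\end{proof}

\section{An unfaithful example}\label{s:example}

\subsection{Blowing up one orbit of cells}
Let $S=\{s_1,\ldots,s_5,x,y\}$.  Let $T=\{s_1,\ldots,s_5\}$ span a diagram
of type $\mathbf A_5$, with its nodes numbered in order.  Put
\[m(x,s_1)=m(x,s_2)=m(y,s_5)=\infty,\]
and let all other pairs involving $x$ or $y$ commute.  Since $T$ is a
maximal spherical subset, $\cR=\{T\}$ is admissible.  In the corresponding
gluing data (Example~\ref{ex:blow-up}), $V=S\cup\{T\}$.  The element $T$ is
greater than each $s_i$ and is nonadjacent to $x$ and $y$, and
$j_Ts_i=s_{6-i}$.

\begin{theorem}\label{thm:unfaithful}
For this blow-up, the element $(\alpha_y\alpha_T\alpha_x\alpha_T)^2$ has
infinite order and lies in the kernel of $\rho_t$ for every $t$.
\end{theorem}

\begin{proof}
The space $E_T$ has the basis $\eta_1=\eps_{s_1}-\eps_{s_5}$,
$\eta_2=\eps_{s_2}-\eps_{s_4}$.  We have $B(\eta_i,\eta_i)=2$ and
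$B(\eta_1,\eta_2)=-1$, so $\rho_t$ is defined for every $t$.  Since
$B(\eps_x,\eta_1)=B(\eps_x,\eta_2)=-t$, we get
$P_T\eps_x=-t(\eta_1+\eta_2)$.  Hence,
\[\rho_T\eps_x=\eps_x+2t\eps_T+2t(\eta_1+\eta_2).\]
The products of $\eps_y$ with $\eps_x$, $\eps_T$, $\eta_1$ and $\eta_2$ are
$0$, $-t$, $t$ and $0$, respectively.  Therefore,
$B(\eps_y,\rho_T\eps_x)=0$.  So, the reflections $\rho_y$ and
$\rho_T\rho_x\rho_T$ commute, and the given element lies in the kernel.  On
the other hand, consecutive letters of the word $(yTxT)^k$ are nonadjacent,
so it admits no move.  By Theorem~\ref{thm:embed}, it is reduced for every
$k$.
\end{proof}

\begin{remark}
The same cancellation occurs for right-angled data.  Take
$V=\{v,a_1,a_2,b_1,b_2,x,y\}$, where $a_i,b_i<v$ and $j_v$ interchanges
$a_i$ with $b_i$.  Let $x$ be nonadjacent to $v,a_1,a_2$, let $y$ be
nonadjacent to $v,b_1,b_2$, and let $m=2$ for all other pairs.  Then
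$\rho_v\eps_x=\eps_x+2t\eps_v+t\sum(\eps_{a_i}-\eps_{b_i})$ is again
orthogonal to $\eps_y$.
\end{remark}

Theorem~\ref{thm:weighted} applies to every blow-up, but our results do not
determine exactly when a constant weight suffices.

\begin{question}
Is $\rho_t$ faithful, for large $t$, for the permutohedral tilings and for
the minimal blow-ups of types $\mathbf D_n$ and $\mathbf E_n$?
\end{question}

\end{document}
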